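\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^{d-1}_+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{\mathfrak{L}_\alpha}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\textsc{Step #1}.}

\title{\bf A short proof of the tail and first passage estimates\\ for nonnegative matrix recursions}
\author{Claude}
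\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\it AMS subject classifications.} Primary 60H25, 60G70. Secondary 60B20, 60J05, 60K15.\par
{\it Keywords and phrases.} Random recurrence equations, products of random matrices, multivariate regular variation, maximum principle, first passage times.}}

\begin{abstract}
Let $V_n=M_nV_{n-1}+Q_n$, where the pairs $(M_n,Q_n)$ are i.i.d.\ and have nonnegative entries, and let $V$ have the stationary law. Collamore and Mentemeier refined Kesten's theorem by finding the limit of $u^\alpha\Prob(V/u\in\cdot)$, with a constant given explicitly in terms of excursions. We give a short proof of their theorem that uses no renewal theorem, Harris recurrence or smoothing. The main step is to test the stationarity equation against a truncated harmonic function. This one identity shows that the rescaled laws are relatively compact and normalizes their limit points, which a maximum principle then identifies. The excursion formula follows by monotone convergence. The same method gives their exponential limit law for first passage times.
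\end{abstract}

\section{Introduction}

This paper concerns the large values of the Markov chain
\begin{equation}\label{rec}
V_n=M_nV_{n-1}+Q_n,\qquad n=1,2,\ldots,
\end{equation}
on $\R^d_+=[0,\infty)^d$, driven by i.i.d.\ pairs $(M_n,Q_n)$ consisting of a nonnegative matrix and a nonnegative vector. Let $V$ have the stationary law $\pi$. Kesten (1973) showed that the linear functionals of $V$ have Pareto tails. The index $\alpha$ solves $\lambda(\alpha)=1$, where $\lambda(\theta)=\lim_n(\E\|M_n\cdots M_1\|^\theta)^{1/n}$. The principal tail estimate of Collamore and Mentemeier (2016), cited below as [CM], is
\begin{equation}\label{intro}
u^\alpha\,\Prob(V/u\in\cdot)\longrightarrow \frac{C}{\lambda'(\alpha)}\,\La\qquad\text{as }u\to\infty.
\end{equation}
Here $\La$ is an explicit homogeneous measure, and $C$ is the $\alpha$th moment of a random series, taken in an exponentially shifted measure over the paths that never return to a bounded set. They also prove that the time needed to reach a dilated set $uA$ is asymptotically exponential on the scale $u^\alpha$. We give short proofs of both results.

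The earlier proofs known to us rest on Markov renewal theory. One route treats the projections $\sk{w,V}$ with the renewal theorem of Kesten (1974), either directly or through the implicit renewal method of Goldie (1991), and then applies a Cram\'er--Wold theorem (Boman and Lindskog, 2009). See Buraczewski, Damek and Mikosch (2016), Section 4.4, and, for invertible matrices, Guivarc'h and Le Page (2016a). This route does not provide the excursion formula for $C$. The proof in [CM], which extends Collamore and Vidyashankar (2013), uses Kesten's renewal theorem, Melfi's nonlinear Markov renewal theorem and Hennion's limit theorems. It treats Harris chains first and reaches the general case by smoothing.

Our argument starts from a function $h$, homogeneous of degree $\alpha$, with $\E h(Mx)=h(x)$. By Jensen's inequality,
\[
J(x):=h(x)\wedge1-\E[h(Mx)\wedge 1]\ \ge\ 0.
\]
If $V$ is independent of $(M,Q)$, then stationarity gives
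\begin{equation}\label{key}
u^\alpha\,\E J(V/u)=\E\big[h(MV+Q)\wedge u^\alpha-h(MV)\wedge u^\alpha\big]\ \uparrow\ \E\big[h(MV+Q)-h(MV)\big].
\end{equation}
The boundedness of the left side, for a suitable iterate of the recursion, yields $\Prob(|V|>u)=O(u^{-\alpha})$. So the measures in \eqref{intro} have limit points. These are invariant under $x\mapsto Mx$, and a maximum principle shows that they are multiples of $\La$. Finally, \eqref{key} determines the multiple. The resulting constant has the form found by Goldie (1991) for $d=1$. To convert it into $C$, we observe that the $\alpha$th moments of the partial sums of the series in [CM] can be computed exactly.

Several ingredients are borrowed. The scheme of compactness, a Choquet--Deny lemma and normalization is that of the proof of the scalar renewal theorem in Feller (1971), Chapter XI, and so is the device of maximizing an increment of a harmonic function. Choquet--Deny lemmas that apply to matrix products are given by Kesten (1974) and Mentemeier (2013). Limit points of the rescaled stationary law are studied by Guivarc'h and Le Page (2016a), who obtain their existence and normalization from a renewal theorem. The harmonic functions $a\mapsto\int f(ax)\nu(dx)$ appear, in the critical case, in Brofferio, Peign\'e and Pham (2020). What we add is the use of \eqref{key} in place of renewal theory, a direct classification of the limit points, and the exact computation of $C$. Beyond standard measure and probability theory, we use only the Perron--Frobenius and Schauder--Tychonoff theorems, Birkhoff's contraction theorem and Kac's formula.

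\section{Statement of results}

\subsection{Notation and assumptions}

Fix a norm $|\cdot|$ on $\R^d$ that is monotone on $\R^d_+$ for the coordinatewise order, and let $\|\cdot\|$ be the operator norm. Put $\X=\R^d_+\setminus\{0\}$, $\Sp=\{x\in\X:|x|=1\}$ and $\wt x=x^\sim=x/|x|$. Let $\M$ be the set of nonnegative $d\times d$ matrices. A matrix in $\M$ is {\it allowable} if none of its rows or columns vanishes. We write $a\succ0$ if all entries of the matrix or vector $a$ are positive. For a matrix $b\succ0$ with spectral radius $\rho(b)$, the Perron--Frobenius theorem states that
\begin{equation}\label{PF}
\rho(b)^{-n}b^n\longrightarrow p_b=z_by_b^T\qquad\text{for some vectors } z_b,y_b\succ0.
\end{equation}

Let $(M,Q)$ be a generic copy of $(M_n,Q_n)$. Set $\Pi_n=M_n\cdots M_1$ and $\mathcal F_n=\sigma(M_i,Q_i:1\le i\le n)$. Let $\Gamma$ be the closed semigroup generated by the support of the law of $M$. We assume throughout that $\Prob(Q\ne0)>0$, since otherwise $V=0$, and that the following hypotheses hold.

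\medskip\noindent
{\bf Hypothesis \boldmath$(H_1)$.} $M$ is allowable a.s., and $\{\log\rho(b):b\in\Gamma,\ b\succ0\}$ generates a dense subgroup of $\R$.

\medskip\noindent
{\bf Hypothesis \boldmath$(H_2)$.} For some $\alpha>0$, we have $\lambda(\alpha)=1$, $\E[\|M\|^\alpha\log^+\|M\|]<\infty$ and $\E|Q|^\alpha<\infty$.

\medskip
We write $\nu(f)=\int f\,d\nu$, and $B$ denotes a finite constant that may change from line to line. The space $\mathcal C_0$ consists of the bounded continuous functions on $\R^d_+$ that vanish near the origin. A subscript on $\Prob$ or $\E$ gives the value or the law of $V_0$. The law of $V=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k$ is denoted by $\pi$, and $\lambda'(\alpha)$ is the left derivative. By Lemma \ref{moments} below, $V$ is finite and $0<\lambda'(\alpha)<\infty$.

\medskip
\textbf{\textit{The eigenfunction and the limit measure.}} For $0<\theta\le\alpha$ and $f$ continuous on $\Sp$, let $P_\theta f(x)=\E[|Mx|^\theta f(\wt{Mx})]$. The next lemma is contained in Proposition 3.1 of Buraczewski et al.\ (2014). We include a proof in Section \ref{sec3}.

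\begin{lemma}\label{eigen}
There is exactly one probability measure $l_\alpha$ on $\Sp$ with $l_\alpha P_\alpha=l_\alpha$, and exactly one continuous function $r_\alpha$ with $P_\alpha r_\alpha=r_\alpha$ and $l_\alpha(r_\alpha)=1$. Moreover,
\begin{equation}\label{h}
h(x):=|x|^\alpha r_\alpha(\wt x)=\int_{\Sp}\sk{x,y}^\alpha\,\sigma(dy),
\end{equation}
where $\sigma$ is a finite measure fixed by the operator $P_\alpha$ formed with $M^T$ in place of $M$. Both $l_\alpha$ and $\sigma$ charge $\{x\succ0\}$.
\end{lemma}

In particular, $h$ is continuous and comparable to $|x|^\alpha$, and $h(x+q)>h(x)$ for $x\in\R^d_+$ and $q\in\X$. Define a measure on $\X$ by
\begin{equation}\label{La}
\La(f)=\int_{\Sp\times\R}e^{-\alpha s}f(e^sx)\,l_\alpha(dx)\,ds.
\end{equation}

\textbf{\textit{The shifted measure.}} For $v\in\X$, the process $h(\Pi_nv)/h(v)$ is a positive martingale with mean one. Let $\Prob^\alpha_v$ be the law of the sequence $\{(M_n,Q_n)\}$ that has this density on each $\mathcal F_n$, and take $V_0=v$. Under $\Prob_v^\alpha$ the limits
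\[
Y_i=\lim_{n\to\infty}\big(M_i^T\cdots M_n^T\vec1\,\big)^\sim,\qquad \vec 1=(1,\ldots,1)^T,
\]
exist and satisfy $Y_i\succ0$ (Lemma \ref{lawY}). With $X_i=(\Pi_iv)^\sim$, put
\begin{equation}\label{Z}
Z=|v|+\sum_{i=1}^\infty\frac{\sk{Y_{i+1},Q_i}}{\sk{Y_{i+1},X_i}\,|\Pi_i\wt v|}.
\end{equation}
Given $\DD\subset\X$, let
\[
\tau=\inf\{n\ge1:V_n\in\DD\},\qquad C(v)=r_\alpha(\wt v)\,\E_v^\alpha\big[Z^\alpha\ind_{\{\tau=\infty\}}\big].
\]

\subsection{The tail estimate}

Our main object is the following result, which is Theorem 2.5 of [CM].

\begin{thm}\label{thmA}
Assume $(H_1)$ and $(H_2)$, and let $\DD\subset\X$ be a bounded Borel set with $\pi(\DD)>0$. Then
\begin{equation}\label{tail}
\lim_{u\to\infty}u^\alpha\,\E f(V/u)=\frac{C}{\lambda'(\alpha)}\,\La(f)\qquad\text{for all }f\in\mathcal C_0,
\end{equation}
where, with $V$ independent of $(M,Q)$,
\begin{equation}\label{C}
C=\int_\DD C(v)\,\pi(dv)=\E\big[h(MV+Q)-h(MV)\big]\in(0,\infty).
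\end{equation}
For each $k\ge1$, \eqref{tail} remains true if $C$ is computed from the $k$-step chain $\{V_{kn}\}$ and $\lambda'(\alpha)$ is replaced by $k\lambda'(\alpha)$.
\end{thm}

This is slightly more than is stated in [CM]. There $\DD$ is a ball, $k$ must satisfy a positivity condition, and $(H_2)$ includes a further moment condition on $\inf_{x\in\Sp}|Mx|$. Two points in the formulation of [CM] need a comment.

\begin{rem}
The series \eqref{Z} is printed in [CM] with $Y_i$ in place of $Y_{i+1}$. The index $i+1$ is the one obtained in their proof; see their Sublemma 3.7.
\end{rem}

\begin{rem}
Hypothesis $(H_1)$ uses Kesten's non-arithmeticity condition. In [CM], this condition and its analogue with $\|b\|$ in place of $\rho(b)$ are treated as interchangeable. The version with $\rho(b)$ must be used, because the theorem is false under the other one.

To see this, take $z,y\succ0$ in the Euclidean plane with $\sk{z,y}=1$ and $|z||y|=3$. Let $M=\xi zy^T$ and $Q=qz$, where $\Prob(\xi=2)=1/3$, $\Prob(\xi=1/2)=2/3$, and $q$ is an independent Bernoulli variable with mean $\eps$. Then $(H_2)$ holds with $\alpha=1$, and the logarithms of the norms $3\cdot2^k$ generate a dense group. We have $V=Wz$ with $W\stackrel d=\xi W+q$, so
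\[
(1-\E\xi^s)\,\E W^s=\eps\,\E\big[(\xi W+1)^s-(\xi W)^s\big],\qquad 0<\operatorname{Re}s<1.
\]
Put $s=1-\delta+2\pi i/\log2$ and let $\delta\downarrow0$. If $u\Prob(W>u)$ had a finite limit, then $\E W^s=s\int_0^\infty u^{s-1}\Prob(W>u)\,du$ would be $o(1/\delta)$, and the left side would tend to zero. But the integrand on the right is bounded, and $W\to0$ in probability as $\eps\to0$. So the right side tends to $\eps(1+o(1))$, which is nonzero for small $\eps$.
\end{rem}

\subsection{Estimates for first passage times}

Let $A\subset\{x\in\X:|x|\ge1\}$ be a Borel {\it semi-cone}, meaning that $tx\in A$ whenever $x\in\partial A$ and $t>1$. For $x\in\Sp$, let $d_A(x)=\inf\{t>1:tx\in A\}\in[1,\infty]$. Define $T_u^A=\inf\{n\ge1:V_n\in uA\}$ and
\[
D_A=\frac{\La(g_A)}{\lambda'(\alpha)},\qquad\text{where}\quad g_A(x)=\ind_A(x)\,\Prob(\Pi_nx\notin A\text{ for all }n\ge1).
\]

\begin{thm}\label{thmB}
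Assume $(H_1)$ and $(H_2)$, and suppose that $d_A$ is continuous. Let $\DD=\{x\in\X:|x|<R\}$ satisfy $\pi(\DD)>0$. Then, for $v\in\X$, $z\ge0$ and every probability measure $\gamma$ on $\X$ with bounded support,
\begin{align}
\lim_{u\to\infty}u^\alpha\,\Prob(\Pi_n\wt v\in uA\text{ for some }n\ge1)&=r_\alpha(\wt v)D_A,\label{ruin}\\
\lim_{u\to\infty}u^\alpha\,\Prob_\gamma(T_u^A<\tau)&=D_A\int C(x)\,\gamma(dx),\label{cycle}\\
\lim_{u\to\infty}\Prob_v(T_u^A\le zu^\alpha)&=1-e^{-CD_Az}.\label{expo}
\end{align}
\end{thm}

By \eqref{ruin}, $D_A$ is the ruin constant used in [CM]. The other two limits form their Theorem 2.9, where the integral in \eqref{cycle} is taken over $\DD$, which corresponds to $\gamma(\DD)=1$. We do not treat their two conditioned limit laws for paths.

\subsection{Structure of the paper}

Section \ref{sec3} proves Lemma \ref{eigen} and some moment estimates. Section \ref{sec4} contains the central result, Proposition \ref{main}. Theorems \ref{thmA} and \ref{thmB} are deduced from it in Sections \ref{sec5} and \ref{sec6}.

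\section{Background: eigenfunctions and moments}\label{sec3}

Write
\[
Lf(x)=\E f(Mx),\qquad Pf(x)=\E f(Mx+Q).
\]
The relation $lP_\theta=cl$ says that $l(L\phi)=c\,l(\phi)$ for every continuous $\phi$ that is homogeneous of degree $\theta$. Note also that if an open set $O\subset\M$ meets $\Gamma$, then $\Prob(\Pi_m\in O)>0$ for some $m$.

Call a continuous function $H:\M\to\R$ {\it harmonic} if $H(a)=\E H(aM)$ for all $a$.

\begin{lemma}[Maximum principle]\label{max}
If $H\ge0$ is harmonic and $H(a)=0$, then $H(ab)=0$ for all $b\in\Gamma$.
\end{lemma}

\begin{proof}
We have $H(aM)=0$ a.s., so $H(ab)=0$ for $b$ in the support of $M$. Iterate and take limits.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eigen}]
\Step1 {\it Existence.} Let $0<\theta\le\alpha$. The map $l\mapsto lP_\theta/l(P_\theta1)$ is weakly continuous on the compact convex set of probability measures on $\Sp$. By the Schauder--Tychonoff theorem it has a fixed point $l_\theta$, so $l_\theta P_\theta=cl_\theta$ for some $c>0$. As $\Prob(\Pi_m\succ0)>0$ for some $m$, the measure $l_\theta=c^{-m}l_\theta P_\theta^m$ charges $\{x\succ0\}$. Thus $\int|ax|^\theta l_\theta(dx)>0$ for $a\in\M\setminus\{0\}$, and by compactness this integral is comparable to $\|a\|^\theta$. Taking $a=\Pi_n$ shows that $c^n$ is comparable to $\E\|\Pi_n\|^\theta$. Hence
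\begin{equation}\label{ltheta}
l_\theta P_\theta=\lambda(\theta)l_\theta,\qquad \E\|\Pi_n\|^\theta\le B\lambda(\theta)^n.
\end{equation}
The same argument for $M^T$, which has the same function $\lambda$, gives $\sigma$. The integral in \eqref{h} then satisfies $Lh=h$, and we scale $\sigma$ so that $l_\alpha(h)=1$.

\Step2 {\it Uniqueness.} Fix $b\in\Gamma$ with $b\succ0$. Let $l$ be another probability measure fixed by $P_\alpha$, and let $\phi$ be continuous, $\alpha$-homogeneous and positive on $\X$. The quotient $l(\phi\circ a)/l_\alpha(\phi\circ a)$ of harmonic functions is invariant under scaling of $a$, so it attains its maximum at some $a\ne0$. By Lemma \ref{max} the maximum is also attained at each $ab^n$, and by \eqref{PF} at $ap_b$. There the quotient equals
\[
\int\sk{y_b,x}^\alpha l(dx)\Big/\int\sk{y_b,x}^\alpha l_\alpha(dx).
\]
The same applies to the minimum. So $l(\phi)/l_\alpha(\phi)$ does not depend on $\phi$, and $l=l_\alpha$.

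Similarly, let $h'$ be continuous and $\alpha$-homogeneous with $Lh'=h'$. If $h'/h$ is maximal or minimal at $x$, then Lemma \ref{max} shows that it has the same value at each $b^nx$, and hence at $z_b$. So $h'/h$ is constant.
\end{proof}

Set
\[
\Delta(x)=Ph(x)-h(x)=\E\big[h(Mx+Q)-h(Mx)\big].
\]
With $\theta_0=(\alpha-1)^+<\alpha$, we have
\begin{equation}\label{Delta}
0<\Delta(x)\le B(1+|x|^{\theta_0}).
\end{equation}
This follows from \eqref{h} and H\"older's inequality, because $(s+t)^\alpha-s^\alpha$ is at most $t^\alpha$ if $\alpha\le1$, and at most $\alpha t(s+t)^{\alpha-1}$ if $\alpha>1$.

The following facts are also known; for (iii), compare Theorem 6.1 of Buraczewski et al.\ (2014).

\begin{lemma}\label{moments}
{\rm(i)} There is $m\ge1$ such that $\Prob(h(\Pi_mx)\ne h(x))>0$ for every $x\in\X$.

{\rm(ii)} If $0<\theta<\alpha$, then $\lambda(\theta)<1$, $\sum_n\E\|\Pi_n\|^\theta<\infty$ and $\E|V|^\theta<\infty$. In particular, $0<\pi(\Delta)<\infty$.

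{\rm(iii)} $\displaystyle\lambda'(\alpha)=\int\E\big[h(Mx)\log|Mx|\big]\,l_\alpha(dx)\in(0,\infty)$.
\end{lemma}

\begin{proof}
(i) By $(H_1)$ there is $b\in\Gamma$ with $b\succ0$ and $\rho(b)\ne1$. By \eqref{PF}, the open set $\{a:h(ax)\ne h(x)\text{ for all }x\in\Sp\}$ contains $b^n$ for large $n$, so it meets $\Gamma$.

(ii) By (i) and the strict form of Jensen's inequality, $L^m(h^{\theta/\alpha})<h^{\theta/\alpha}$ on $\Sp$. Integrating against $l_\theta$ gives $\lambda(\theta)^m<1$. The rest follows from \eqref{ltheta}, the series for $V$ and \eqref{Delta}.

(iii) The equations $P_\alpha r_\alpha=r_\alpha$ and $l_\theta P_\theta=\lambda(\theta)l_\theta$ give
\[
\frac{1-\lambda(\theta)}{\alpha-\theta}\,l_\theta(r_\alpha)=\int\E\Big[\frac{|Mx|^\alpha-|Mx|^\theta}{\alpha-\theta}\,r_\alpha(\wt{Mx})\Big]\,l_\theta(dx).
\]
As $\theta\uparrow\alpha$, the quotient $(t^\alpha-t^\theta)/(\alpha-\theta)$ tends to $t^\alpha\log t$ uniformly for bounded $t$, and its modulus is at most $B(1+t^\alpha\log^+t)$. By $(H_2)$, the expectation therefore converges uniformly in $x$. In particular $\lambda(\theta)\to1$. Since also $P_\theta f\to P_\alpha f$ uniformly for continuous $f$, every weak limit point of $l_\theta$ is fixed by $P_\alpha$, so $l_\theta\Rightarrow l_\alpha$. This proves the formula. Positivity follows from (ii) and the convexity of $\lambda$.
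\end{proof}

\section{Characterizing the rescaled measures}\label{sec4}

For a measure $\nu$ on $\X$ and $u>0$, define $\nu_u(f)=u^\alpha\int f(x/u)\,\nu(dx)$. As in the introduction, let $\psi=h\wedge1$ and $J=\psi-L\psi\ge0$. In this section we allow $Q=0$.

\begin{prop}\label{main}
Let $\nu$ be a measure on $\X$ with $\nu(\psi)+\nu(\Delta)<\infty$. Suppose that $\nu+\gamma'=\nu P+\gamma$, where $\gamma$ and $\gamma'$ are finite measures with bounded support. Then
\[
\lim_{u\to\infty}\nu_u(f)=\frac{c_\nu}{\lambda'(\alpha)}\,\La(f)\quad\text{for all }f\in\mathcal C_0,\qquad\text{where } c_\nu=\nu(\Delta)+\gamma(h)-\gamma'(h).
\]
\end{prop}

Theorem \ref{thmA} needs only the case $\nu=\pi$, $\gamma=\gamma'=0$. The proof relies on two lemmas.

Fix $\kappa<\infty$, and let $\K$ be the set of measures $\nu$ on $\X$ with
\[
\nu\{|x|>t\}\le\kappa t^{-\alpha}\qquad\text{for all }t>0.
\]
This set is compact and metrizable in the vague topology, and it is invariant under $\nu\mapsto\nu_u$. Let $f\in\mathcal C_0$. The functions $f\circ a$ depend continuously on $a\in\M$, uniformly on compact sets, and for bounded $a$ they vanish on a common neighborhood of the origin. Together with the tail bound, this shows that
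\begin{equation}\label{cont}
(\nu,a)\mapsto\nu(f\circ a)\ \text{ is continuous on }\K\times\M,\qquad\text{and}\quad |\nu(f\circ a)|\le B\|a\|^\alpha.
\end{equation}
By dominated convergence, $\nu\mapsto\nu(Lf)=\E\,\nu(f\circ M)$ is continuous on $\K$ as well. Hence the set $\I=\{\nu\in\K:\nu L=\nu\}$ is compact. It too is invariant under $\nu\mapsto\nu_u$.

\begin{lemma}\label{liouville}
Every $\nu\in\I$ is a multiple of $\La$.
\end{lemma}

\begin{proof}
Fix $f\in\mathcal C_0$ and $b\in\Gamma$ with $b\succ0$, and let $\rho=\rho(b)$. The function $w(a)=\int|ax|^\alpha l_\alpha(dx)$ is harmonic and comparable to $\|a\|^\alpha$. On $\I\times(\M\setminus\{0\})$, define
\[
H(\nu,a)=\frac{\nu(f\circ a)}{w(a)},\qquad G(\nu,a)=H(\nu,\rho a)-H(\nu,a).
\]
These functions are bounded and continuous by \eqref{cont}. Since $H(\nu,ta)=H(\nu_{1/t},a)$, all their values are taken on the compact set $\I\times\{\|a\|=1\}$. So $G$ attains its maximum $G^*$ at some point $(\nu,a)$. The function
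\[
a'\mapsto G^*w(a')-\rho^{-\alpha}\nu\big(f\circ(\rho a')\big)+\nu(f\circ a')
\]
is nonnegative and vanishes at $a$, and it is harmonic because $\nu L=\nu$. By Lemma \ref{max}, $G(\nu,ab^n)=G^*$ for all $n$. With $a_n=\rho^{-n}ab^n$ and $t_n=\rho^{-n-1}$, this gives
\[
H(\nu,ab^{n+1})-H(\nu,ab^n)=G^*+H(\nu_{t_n},a_{n+1})-H(\nu_{t_n},a_n).
\]
The right side tends to $G^*$, since $a_n\to ap_b\ne0$ and $H$ is uniformly continuous on compact sets. As $H$ is bounded, $G^*=0$.

Replacing $f$ by $-f$, we find that $G$ vanishes identically. At the identity matrix, this says that $\nu_{1/\rho}=\nu$ for all $\nu\in\I$. Now $\{u:\nu_u=\nu\}$ is a closed multiplicative subgroup of $(0,\infty)$, so by $(H_1)$ it is the whole group. Thus $\nu$ has the form \eqref{La}, with some finite measure $l$ in place of $l_\alpha$. If $\phi$ is continuous, $\alpha$-homogeneous and positive on $\X$, then
\[
l(\phi)=\alpha\,\nu\{\phi>1\}=\alpha\,\E\,\nu\{\phi\circ M>1\}=l(L\phi).
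\]
By Lemma \ref{eigen}, $l$ is a multiple of $l_\alpha$.
\end{proof}

\begin{lemma}\label{Jlemma}
The map $\nu\mapsto\nu(J)$ is continuous on $\K$, and $\La(J)=\lambda'(\alpha)$.
\end{lemma}

\begin{proof}
Since $J$ is bounded and continuous, the first claim needs only a uniform estimate near the origin. If $h(x)\le1$, then $Lh=h$ gives
\[
J(x)=\E\big(h(Mx)-1\big)^+\le B|x|^\alpha\,\E\big[\|M\|^\alpha;\ B\|M\||x|>1\big].
\]
The integral of $|x|^\alpha$ over $\{e^{-j-1}<|x|\le e^{-j}\}$ is at most $\kappa e^\alpha$ for each $\nu\in\K$. Hence, for large $k$,
\[
\sup_{\nu\in\K}\int_{|x|\le e^{-k}}J\,d\nu\le B\sum_{j\ge k}\E\big[\|M\|^\alpha;\ B\|M\|>e^j\big].
\]
By $(H_2)$, this tends to zero as $k\to\infty$.

For the second claim, let $W>0$ be a random variable with finite mean $\mu$. The function $\mu\wedge t-W\wedge t+(W-\mu)\ind_{\{t>\mu\}}$ equals $|W-t|$ for $t$ between $W$ and $\mu$, and vanishes elsewhere. Its integral against $dt/t$ is $W\log(W/\mu)-W+\mu$. By Tonelli's theorem,
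\[
\int_0^\infty\big(\mu\wedge t-\E[W\wedge t]\big)\frac{dt}t=\E[W\log W]-\mu\log\mu.
\]
Substitute $t=e^{-\alpha s}$ in \eqref{La} and take $W=h(Mx)$. This gives
\[
\La(J)=\alpha^{-1}\,l_\alpha\big(L(h\log h)-h\log h\big).
\]
Now $h(x)\log h(x)=\alpha h(x)\log|x|+h(x)\log r_\alpha(\wt x)$. The second term is $\alpha$-homogeneous, so it contributes nothing. The first contributes $\lambda'(\alpha)$, by Lemma \ref{moments}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\Step1 {\it The basic identity.} Let $\mathcal A$ be the linear space of bounded continuous $f$ on $\R^d_+$ such that $f(0)=0$ and both functions $Bh\pm f$ are nondecreasing for some $B$. It contains $\psi$, and it is preserved by $L$ because $Lh=h$.

It also contains every smooth function with compact support away from the origin. Indeed, let $h_0$ be the part of the integral \eqref{h} taken over a compact subset of $\{y\succ0\}$ of positive $\sigma$-measure. Then $h-h_0$ is nondecreasing, and $h_0$ has continuous, strictly positive partial derivatives on $\X$. So $|\partial_if|\le B\,\partial_ih_0$ for large $B$.

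For $f\in\mathcal A$, put $f^u(x)=u^\alpha f(x/u)$. Both $|f^u|$ and $L|f^u|$ are bounded by multiples of $\psi$, so they are $\nu$-integrable. The equation for $\nu$ gives
\[
\nu_u(f-Lf)=\int\E\big[f^u(Mx+Q)-f^u(Mx)\big]\,\nu(dx)+\gamma(f^u)-\gamma'(f^u).
\]
By homogeneity, $Bh\pm f^u$ is nondecreasing with the same $B$ for all $u$. Therefore $|f^u|\le Bh$, and the expression in brackets is dominated by $B(h(Mx+Q)-h(Mx))$, which has integral $B\nu(\Delta)$. It follows that
\begin{equation}\label{bdd}
\sup_{u>0}|\nu_u(f-Lf)|<\infty.
\end{equation}
As $u\to\infty$, we have $\psi^u=h\wedge u^\alpha\to h$, while $f^u\to0$ pointwise for $f\in\mathcal C_0$. By dominated convergence,
\begin{equation}\label{lims}
\nu_u(J)\to c_\nu,\qquad\text{and}\quad \nu_u(f-Lf)\to0\ \text{ for }f\in\mathcal A\cap\mathcal C_0.
\end{equation}

\Step2 {\it Compactness.} Take $m$ from Lemma \ref{moments}(i) and $f=\sum_{j=0}^{m-1}L^j\psi$. Then $f-Lf=\psi-L^m\psi$ is continuous and nonnegative. It is positive where $h(x)=1$, because there $h(\Pi_mx)$ has mean one and is not constant. So for some $\eps>0$ it exceeds $\eps$ on $\{1\le h\le1+\eps\}$. With $t=u^\alpha$, \eqref{bdd} now gives
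\[
\nu\{t\le h\le(1+\eps)t\}\le B/t\qquad\text{for all }t>0.
\]
Summing a geometric series, we get $\nu\{h\ge t\}\le B/t$. Thus all $\nu_u$ lie in $\K$, for a suitable $\kappa$.

\Step3 {\it Identification.} Let $\nu'$ be a limit point of $\nu_u$ as $u\to\infty$. By the second limit in \eqref{lims}, $\nu'\in\I$, so $\nu'=c\La$ by Lemma \ref{liouville}. By the first limit and Lemma \ref{Jlemma}, $c\lambda'(\alpha)=c_\nu$. The limit point is therefore unique, and \eqref{cont} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec5}

It remains to express $\pi(\Delta)$ in terms of excursions. We first find the law of $Y_i$; compare Guivarc'h and Le Page (2016a), Theorem 3.2.

We use the following theorem of Birkhoff (1957). Hilbert's distance $\log\max_{i,j}(x_iy_j/x_jy_i)$ between vectors $x,y\succ0$ is not increased by allowable matrices. A matrix $a\succ0$ maps $\X$ onto a set of diameter $\delta(a)=\log\max_{i,j,k,l}(a_{ik}a_{jl}/a_{il}a_{jk})$, and it multiplies distances by at most $\tanh(\delta(a)/4)$.

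\begin{lemma}\label{lawY}
Under $\Prob_v^\alpha$, the limits $Y_i$ exist a.s., and $Y_i=(M_i^TY_{i+1})^\sim\succ0$. The measure $\sigma$ is carried by $\{y\succ0\}$, and
\begin{equation}\label{condY}
\Prob^\alpha_v(Y_{n+1}\in dy\mid\mathcal F_n)=\frac{\sk{y,\Pi_n\wt v}^\alpha}{h(\Pi_n\wt v)}\,\sigma(dy),\qquad n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Given $\mathcal F_n$, the sequence $\{(M_{n+i},Q_{n+i})\}_{i\ge1}$ has law $\Prob^\alpha_{\Pi_nv}$. So it suffices to treat $Y_1$ and $n=0$.

Choose $m$ and a compact set $F\subset\{a\succ0\}$ with $\Prob(\Pi_m\in F)>0$. The density $h(ax)/h(x)$ is bounded away from zero on $F\times\X$. Hence each block $M_{(j+1)m}\cdots M_{jm+1}$ lies in $F$ with conditional probability bounded away from zero, and a.s.\ infinitely many blocks do. By Birkhoff's theorem, the decreasing compact sets $(\Pi_n^T\X)^\sim$ shrink to a point $Y_1\succ0$.

For $g$ continuous on $\Sp$, the variable
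\[
\frac1{h(\Pi_nv)}\int\sk{\Pi_n^Ty,v}^\alpha\,g\big((\Pi_n^Ty)^\sim\big)\,\sigma(dy)
\]
is an average of $g$ over the $n$th of these sets, so it converges boundedly to $g(Y_1)$. By the invariance of $\sigma$, its $\Prob_v^\alpha$-mean equals $h(v)^{-1}\int\sk{y,v}^\alpha g(y)\,\sigma(dy)$ for every $n$. This proves \eqref{condY}. Taking $v\succ0$ shows that $\sigma$ is carried by $\{y\succ0\}$.
\end{proof}

Let $U_v(f)=\E_v\sum_{n=0}^{\tau-1}f(V_n)$ be the occupation measure of a cycle started at $v$.

\begin{lemma}\label{Cv}
For every $v\in\X$,
\[
C(v)=h(v)+U_v(\Delta)-\E_v\big[h(V_\tau);\,\tau<\infty\big].
\]
\end{lemma}

\begin{proof}
Put $Z_n=\sk{Y_{n+1},V_n}/\sk{Y_{n+1},\Pi_n\wt v}$. Since $M_n^TY_{n+1}$ is a multiple of $Y_n$, \eqref{rec} gives
\[
Z_0=|v|,\qquad Z_n=Z_{n-1}+\frac{\sk{Y_{n+1},Q_n}}{\sk{Y_{n+1},\Pi_n\wt v}}.
\]
So the $Z_n$ are the partial sums of \eqref{Z}, and they increase to $Z_\infty:=Z$. By \eqref{condY} and \eqref{h}, we have $\E^\alpha_v[Z_n^\alpha\mid\mathcal F_n]=h(V_n)/h(\Pi_n\wt v)$. Undoing the change of measure, we obtain
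\begin{equation}\label{exact}
r_\alpha(\wt v)\,\E_v^\alpha[Z_n^\alpha;F]=\E_v[h(V_n);F]\qquad\text{for }F\in\mathcal F_n.
\end{equation}
Now $Z_\tau^\alpha=|v|^\alpha+\sum_{n\ge0}(Z_{n+1}^\alpha-Z_n^\alpha)\ind_{\{\tau>n\}}$ is a sum of nonnegative terms. Hence \eqref{exact} gives
\[
r_\alpha(\wt v)\,\E^\alpha_vZ_\tau^\alpha=h(v)+\sum_{n\ge0}\E_v\big[h(V_{n+1})-h(V_n);\,\tau>n\big]=h(v)+U_v(\Delta).
\]
By \eqref{exact} with $F=\{\tau=n\}$, the event $\{\tau<\infty\}$ contributes $\E_v[h(V_\tau);\tau<\infty]$ to the left side. This is finite because $\DD$ is bounded, and what remains is $C(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since the matrices are allowable, $V=0$ only if every $Q_k$ vanishes. So $\pi$ is carried by $\X$. By Lemma \ref{moments}(ii), Proposition \ref{main} applies to $\pi=\pi P$ and gives \eqref{tail} with the constant $\pi(\Delta)\in(0,\infty)$.

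Extend $\{(M_n,Q_n)\}$ to all integer times. The stationary chain $V_n^\pi=\sum_{k\le n}M_n\cdots M_{k+1}Q_k$ is a factor of an i.i.d.\ sequence, so it is ergodic. Therefore Kac's formula and the invariance of the induced measure hold (Kac, 1947; Breiman, 1968, Chapter 6):
\begin{equation}\label{kac}
\int_\DD U_v\,\pi(dv)=\pi,\qquad\int_\DD\Prob_v(\tau<\infty,\ V_\tau\in\cdot)\,\pi(dv)=\pi(\cdot\cap\DD).
\end{equation}
Integrate the identity of Lemma \ref{Cv} against $\pi$ over $\DD$. The first and last terms cancel, and we get $\int_\DD C(v)\pi(dv)=\pi(\Delta)$. This is \eqref{C}.

Finally, the $k$-step chain is of the form \eqref{rec}, with matrix $\Pi_k$. It satisfies $(H_2)$ with $\lambda^k$ in place of $\lambda$, and it satisfies $(H_1)$ because its semigroup contains $b^k$ for every $b\in\Gamma$. It has the same $\pi$, $l_\alpha$ and $r_\alpha$, so the last assertion follows from the case $k=1$.
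\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec6}

We combine Proposition \ref{main} with a last-exit decomposition and a blocking argument. Both devices are standard in extreme value theory; see O'Brien (1987). Related limit laws are due to de Haan et al.\ (1989) for $d=1$, and to Guivarc'h and Le Page (2016b) for invertible matrices.

The function $N(x)=|x|/d_A(\wt x)$, with $N(0)=0$, is continuous and $1$-homogeneous. As $A$ is a semi-cone,
\[
\{N>1\}\subset A\subset\{N\ge1\}.
\]
By Lemma \ref{moments}(ii), $\Pi_n\to0$ a.s. So $N^*(x)=\sup_{n\ge1}N(\Pi_nx)$ is a.s.\ continuous and $1$-homogeneous in $x$. Call $x\in\X$ {\it regular} if $N(x)\ne1$ and $\Prob(N^*(x)=1)=0$. Each ray has at most countably many irregular points, so $\La$-almost every point is regular. At a regular point, $g_A$ is continuous and equals $\ind_{\{N(x)>1\}}\Prob(N^*(x)<1)$. Set $n_u=\lceil u^{\alpha/2}\rceil$.

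\begin{lemma}\label{last}
Let $\nu$ be as in Proposition \ref{main}. Suppose that either $\zeta_u=\tau$, or $\zeta_u\le n_u$ is deterministic and tends to infinity. Then
\[
\lim_{u\to\infty}u^\alpha\int_{uA}\Prob_x(T_u^A>\zeta_u)\,\nu(dx)=c_\nu D_A.
\]
\end{lemma}

\begin{proof}
The expression under the limit is $\nu_u(g_u)$, where $g_u(x)=\ind_A(x)\Prob_{ux}(T_u^A>\zeta_u)$. By Proposition \ref{main} and the extended continuous mapping theorem, it suffices to prove that $g_u(x_u)\to g_A(x)$ whenever $x_u\to x$ and $x$ is regular.

With $V_0=ux_u$, we have $V_j=u\Pi_jx_u+V_j^0$, where $V_j^0\le V_j^\pi$ is the chain started at zero. Since $n_u\Prob(|V|>\eps u)\to0$ for each $\eps>0$,
\begin{equation}\label{lin}
\max_{j\le n_u}|V_j/u-\Pi_jx|\to0\quad\text{in probability}.
\end{equation}
In particular $\tau\to\infty$ in probability, because $\Pi_jx\ne0$.

Next choose $R'<R$ with $\Prob(|V|<R')>0$. By ergodicity, with probability tending to one there is $j\in[n_u/2,n_u]$ with $|V_j^\pi|<R'$. Also, $u\sup_{j\ge n_u/2}\|\Pi_j\|\to0$ in probability, by \eqref{ltheta} with $\theta<\alpha$. Hence $\tau\le n_u$ with probability tending to one.

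In both cases, \eqref{lin} now shows that $\max_{1\le j\le\zeta_u}N(V_j/u)\to N^*(x)$ in probability. As $x$ is regular, $g_u(x_u)\to g_A(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\Step1 {\it The ruin estimate.} The measure $\nu=\sum_{n\ge0}\Prob(\Pi_n\wt v\in\cdot)$ satisfies $\nu=\nu L+\delta_{\wt v}$. Also $\nu(\psi)<\infty$, since $\psi(x)\le B|x|^{\alpha/2}$. For $u>1$, splitting according to the last visit to $uA$ shows that the expression under the limit in \eqref{ruin} is $\nu_u(g_A)$. As $g_A$ is continuous $\La$-a.e., Proposition \ref{main} with $Q=0$ gives \eqref{ruin}.

\Step2 {\it One cycle.} Let $W(v)=U_v(1+|\cdot|^{\theta_0})$. This function is nondecreasing, because $V_n$ and $\tau$ are nondecreasing in $V_0$. We claim that it is finite.

Fix $v\in\X$. Since $l_\alpha$ charges $\{x\succ0\}$, Theorem \ref{thmA} implies that $\Prob(V\ge v)>0$. By \eqref{kac}, there is $n$ such that $p:=\int_\DD\Prob_x(V_n\ge v,\ \tau>n)\,\pi(dx)>0$. The Markov property at time $n$ and \eqref{kac} give
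\[
p\,W(v)\le\int_\DD W\,d\pi=1+\E|V|^{\theta_0}<\infty.
\]

So $W$ is bounded on bounded sets. By \eqref{Delta}, the measure $\nu=\int U_x\,\gamma(dx)$ is finite and integrates $\Delta$, and $\tau<\infty$ $\Prob_\gamma$-a.s. Moreover, $\nu+\gamma'=\nu P+\gamma$ with $\gamma'=\Prob_\gamma(V_\tau\in\cdot)$, and $c_\nu=\int C(x)\gamma(dx)$ by Lemma \ref{Cv}. For large $u$, the set $uA$ misses $\DD$ and the support of $\gamma$. Splitting according to the last visit to $uA$ before $\tau$, we get
\[
\Prob_\gamma(T_u^A<\tau)=\int_{uA}\Prob_x(T_u^A>\tau)\,\nu(dx).
\]
Lemma \ref{last} now gives \eqref{cycle}.

\Step3 {\it One block.} Splitting according to the last visit to $uA$ up to time $n_u$, we have
\begin{equation}\label{block}
\Prob_\pi(T_u^A\le n_u)=\sum_{j=0}^{n_u-1}\int_{uA}\Prob_x(T_u^A>j)\,\pi(dx)=\big(CD_A+o(1)\big)\,n_uu^{-\alpha}.
\end{equation}
Indeed, the summands decrease in $j$ and are $O(u^{-\alpha})$, and Lemma \ref{last} applies to $j=\lceil\sqrt{n_u}\rceil$ and to $j=n_u$.

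Now run $\{V_j\}$ from a fixed $v\in\R^d_+$, using the same pairs $(M_j,Q_j)$ as $\{V_j^\pi\}$. Say that two processes {\it disagree} at time $j$ if exactly one of them is in $uA$. If this happens, the segment from $V_j/u$ to $V^\pi_j/u$ meets $\{N=1\}$. Let $F_\eps$ be the closed $\eps$-neighborhood of $\{N=1\}$, where $\eps<1/2$. Since $V_j-V_j^\pi=\Pi_j(v-V_0^\pi)$, Lemma \ref{moments}(ii) with $\theta=3\alpha/4$ bounds the probability of a disagreement at some time in $[1,n]$ by
\[
B(\eps u)^{-3\alpha/4}+n\,\Prob(V/u\in F_\eps).
\]
We have $\La(F_\eps)\downarrow\La\{N=1\}=0$ as $\eps\downarrow0$. Letting $u\to\infty$ and then $\eps\to0$, we see from Theorem \ref{thmA} that
\begin{equation}\label{dis}
\Prob(\text{a disagreement in }[1,n])=o(nu^{-\alpha}),\qquad\text{uniformly in }n\ge n_u.
\end{equation}
Taking $v=0$ and using \eqref{block}, we obtain
\[
p_u:=\Prob_0(T_u^A\le n_u)=\big(CD_A+o(1)\big)\,n_uu^{-\alpha}.
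\]

\Step4 {\it Many blocks.} Let $z>0$, and let $k_u\sim zu^\alpha/n_u$ be integers. Consider the process that is restarted from zero at the beginning of each block of $n_u$ steps. Its blocks are i.i.d., so it avoids $uA$ up to time $k_un_u$ with probability $(1-p_u)^{k_u}\to e^{-CD_Az}$.

By \eqref{dis} and stationarity, this process disagrees with $\{V_j^\pi\}$ during that time with probability at most $k_u\,o(n_uu^{-\alpha})=o(1)$. By \eqref{dis} again, the chain started at $v$ disagrees with $\{V_j^\pi\}$ during that time with probability $o(1)$. Hence $\Prob_v(T_u^A>k_un_u)\to e^{-CD_Az}$. Rounding $zu^\alpha/n_u$ up and down gives \eqref{expo}; the case $z=0$ is trivial.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. {\it Trans. Amer. Math. Soc.} 85, 219--227.
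\item Boman, J. and F. Lindskog (2009). Support theorems for the Radon transform and Cram\'er--Wold theorems. {\it J. Theoret. Probab.} 22, 683--710.
\item Breiman, L. (1968). {\it Probability}. Addison-Wesley.
\item Brofferio, S., M. Peign\'e and T. D. C. Pham (2020). On the affine recursion on $\R^d_+$. arXiv:2003.09380.
\item Buraczewski, D., E. Damek, Y. Guivarc'h and S. Mentemeier (2014). On multidimensional Mandelbrot cascades. {\it J. Difference Equ. Appl.} 20, 1523--1567.
\item Buraczewski, D., E. Damek and T. Mikosch (2016). {\it Stochastic Models with Power-Law Tails}. Springer.
\item Collamore, J. F. and S. Mentemeier (2016). Large excursions and conditioned laws for recursive sequences generated by random matrices. arXiv:1608.05175. Published in {\it Ann. Probab.} 46 (2018), 2064--2120. Our numbering and comments refer to the version of August 2016.
\item Collamore, J. F. and A. N. Vidyashankar (2013). Tail estimates for stochastic fixed point equations via nonlinear renewal theory. {\it Stochastic Process. Appl.} 123, 3378--3429.
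\item de Haan, L., S. I. Resnick, H. Rootz\'en and C. G. de Vries (1989). Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes. {\it Stochastic Process. Appl.} 32, 213--224.
\item Feller, W. (1971). {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.
\item Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. {\it Ann. Appl. Probab.} 1, 126--166.
\item Guivarc'h, Y. and \'E. Le Page (2016a). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 503--574.
\item Guivarc'h, Y. and \'E. Le Page (2016b). On spectral gap properties and extreme value theory for multivariate affine stochastic recursions. arXiv:1604.08118.
\item Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. {\it Bull. Amer. Math. Soc.} 53, 1002--1010.
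\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. {\it Acta Math.} 131, 207--248.
\item Kesten, H. (1974). Renewal theory for functionals of a Markov chain with general state space. {\it Ann. Probab.} 2, 355--386.
\item Mentemeier, S. (2013). A note on Kesten's Choquet--Deny lemma. {\it Electron. Commun. Probab.} 18, no. 65.
\item O'Brien, G. L. (1987). Extreme values for stationary and Markov sequences. {\it Ann. Probab.} 15, 281--291.
\end{list}}

\end{document}
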